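\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=32mm,outer=32mm,top=28mm,bottom=28mm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Nonlinear stability of steady states in a free boundary model\\ of cell motility: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berlyand and Rybalko on nonlinear stability of radially symmetric steady states in their Hele-Shaw/Keller-Segel model of cell motility. We first remove the zero eigenvalue associated with the myosin mass by adding a term that vanishes on the solutions of interest, and we exclude unstable eigenvalues by one energy identity. Next we map a disk onto the moving domain by a transformation that is affine in the shape and preserves the Neumann condition. Global existence and exponential decay then follow from the inverse function theorem. No symmetry of the initial data is required.
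\end{abstract}

\section{Introduction}

A keratocyte on a flat substrate is usually found either at rest or gliding with constant shape and speed \cite{Keren}. The forces that drive it arise in the cytoskeleton, an actin gel contracted by myosin motors \cite{PJJ}. Contraction creates a flow, and the flow concentrates the motors that cause it, while diffusion spreads them out. The stability of a resting cell depends on which of these effects prevails.

Recho, Putelat and Truskinovsky \cite{RPT} described this competition in 1D by a Keller-Segel system with free boundaries. Berlyand and Rybalko \cite{BR} proposed a 2D version with Hele-Shaw boundary conditions and showed that traveling waves bifurcate from resting disks at a critical value of the parameters. These waves and their stability were studied further in \cite{RB,SRB}, and the case of nonlinear diffusion in \cite{BKL}. Nonlinear stability in 1D is treated in \cite{BST}.

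Our subject is the nonlinear stability of subcritical disks, \cite[Theorem 6.1]{BR}. The original proof, the only one known to us, starts from decay and regularity estimates for each Fourier mode of the linearized semigroup. It then computes the nonlinear terms produced by a change of variables based on the distance to the boundary, and runs a contraction argument on a long but finite time interval. Finally, it uses conservation of myosin to control the neutral mode and iterates in time.

Three devices shorten this argument. First, we add to the myosin equation a term that relaxes the total mass to its equilibrium value. Solutions with the correct mass are unaffected, but in a frame moving with the cell the linearized operator loses its zero eigenvalue, so no iteration in time is needed. Second, this operator is a compact perturbation of a self-adjoint one. Hence all the linear estimates follow from the absence of eigenvalues in the closed right half-plane, which is a consequence of one identity. Third, we use a change of variables that is affine in the shape function and still preserves the normal direction. The transformed problem is then an analytic equation in a space of exponentially decaying functions, and its nonlinear terms never have to be expanded.

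Several ideas are borrowed. The quadratic form and the test function in Lemma \ref{lem:form}, the energy method for eigenvalues, the Sobolev exponents for the boundary, and the aim of preserving the normal direction come from \cite{BR}. Damping the deviation from an invariant is Baumgarte's device from numerical mechanics \cite{Bau}. Flattening a free boundary by an extension operator is standard, see \cite{Beale}. The Laplace transform argument in the Appendix goes back to de Simon \cite{dS}. Combining maximal regularity with the implicit function theorem is a well established method, see \cite{Ang,PSZ}, and see \cite{MW} for a related approach to the classical Hele-Shaw problem. As in the bifurcation analysis of \cite{BKL}, we keep the potential among the unknowns of the nonlinear problem. We use no result of \cite{BR} and no general principle of linearized stability. The facts taken without proof are textbook ones, chiefly elliptic regularity, trace theorems \cite{LM} and Sobolev product estimates \cite{Tay}.

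Section \ref{sec:model} recalls the model. Section \ref{sec:linear} treats the linearized problem. In Section \ref{sec:nonlinear} we state and prove the stability result, Theorem \ref{thm:main}. The Appendix contains an abstract proposition on linear evolution equations.

\section{The model}\label{sec:model}

The cell occupies a domain $\Omega(t)\subset\R^2$. Myosin has density $m>0$, and the gel moves with velocity $\nabla\phi$ according to Darcy's law with drag coefficient $\zeta>0$. The equations of \cite{BR} are
\begin{align}
&\Delta\phi+m=\zeta\phi+p_{\rm eff}(|\Omega(t)|) &&\text{in }\Omega(t),\label{eq:phi}\\
&\partial_t m=\Delta m-\dv(m\nabla\phi) &&\text{in }\Omega(t),\label{eq:m}\\
&\zeta\phi=-\gamma\kappa,\qquad V_\nu=\partial_\nu\phi,\qquad \partial_\nu m=0 &&\text{on }\partial\Omega(t).\label{eq:bc}
\end{align}
Here $\nu$ is the outward normal, $\kappa$ the curvature, $V_\nu$ the normal velocity of the boundary, and $\gamma>0$ the surface tension. The effective pressure $p_{\rm eff}(s)=p_{\rm h}-k_{\rm e}s$ resists changes of area. The initial data are $\Omega(0)$ and $m(\cdot,0)$. The problem is invariant under shifts and conserves the total myosin mass
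\[
M(t)=\int_{\Omega(t)}m\,dxdy .
\]

\section{Linear stability analysis of radially symmetric steady states}\label{sec:linear}

Let $B$ be the disk of radius $R$ centered at the origin. Problem \eqref{eq:phi}--\eqref{eq:bc} has the steady state
\begin{equation}\label{eq:steady}
\Omega=B,\qquad m=m_0:=p_{\rm eff}(\pi R^2)-\gamma/R,\qquad \phi=\phi_0:=-\gamma/(\zeta R),
\end{equation}
where we assume $m_0>0$. Its mass is $M_0=\pi R^2m_0$.

We use polar coordinates $(r,\varphi)$ with unit vectors $e_r,e_\varphi$. Let $0<\lambda_2<\lambda_3$ be the first three distinct eigenvalues of $-\Delta$ in $B$ with the Neumann condition. Recall that the eigenspace of $\lambda_2$ is spanned by $J_1(\sqrt{\lambda_2}\,r)e^{\pm i\varphi}$. Throughout the paper we impose the conditions of \cite[Theorem 6.1]{BR}:
\begin{itemize}
\item[(i)] $m_0\le\lambda_3$ and $m_0<\zeta$;
\item[(ii)] $k_{\rm e}=-p_{\rm eff}'(\pi R^2)>(\gamma/R+2m_0)/(2\pi R^2)$;
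\item[(iii)] $\phi_1'(R)<1$, where $\phi_1$ solves
\begin{equation}\label{eq:phi1}
\frac1r(r\phi_1')'-\frac{\phi_1}{r^2}+(m_0-\zeta)\phi_1=m_0r,\qquad \phi_1(0)=\phi_1(R)=0 .
\end{equation}
\end{itemize}
Explicitly, $\phi_1=m_0\omega^{-2}\bigl(RI_1(\omega r)/I_1(\omega R)-r\bigr)$ with $\omega=\sqrt{\zeta-m_0}$. In particular, $\phi_1(r)e^{\pm i\varphi}$ is smooth in $\overline B$.

The steady state can be shifted, and its radius can be varied. Both operations produce zero eigenvalues, and we remove them before linearizing. To deal with shifts we write
\begin{equation}\label{eq:domain}
\Omega(t)=X(t)+\Omega_{\rho(t)},\qquad \Omega_\rho=\{0\le r<R+\rho(\varphi)\},\qquad \Pi\rho=\rho,
\end{equation}
where $\Pi$ is the projection that deletes the harmonics $\cos\varphi$ and $\sin\varphi$. The velocity $v=\dot X$ of the center is a new unknown. To deal with the radius we replace \eqref{eq:m} by
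\begin{equation}\label{eq:mmod}
\partial_t m=\Delta m-\dv(m\nabla\phi)-(M(t)-M_0).
\end{equation}
Then $\dot M=-|\Omega(t)|(M-M_0)$ by \eqref{eq:bc}. Thus for initial data of mass $M_0$ the added term stays zero, and the two problems have the same solutions.

We regard $\rho$ as a function on $\partial B$, write $\rho'=\partial_\varphi\rho$, and denote mean values by $\langle\cdot\rangle$. The linearization of the modified problem, with $m=m_0+\mu$ and $\phi=\phi_0+\psi$, is
\begin{align}
&\partial_t\mu=\Delta\mu-m_0\Delta\psi-\ell(\mu,\rho)\ \text{ in }B, &&\partial_r\mu=0\ \text{ on }\partial B,\label{eq:lin1}\\
&\partial_t\rho+v\cdot e_r=\partial_r\psi\ \text{ on }\partial B,\label{eq:lin2}\\
&\Delta\psi+\mu=\zeta\psi-2\pi Rk_{\rm e}\langle\rho\rangle\ \text{ in }B, &&\zeta\psi=\frac{\gamma}{R^2}(\rho''+\rho)\ \text{ on }\partial B,\label{eq:lin3}
\end{align}
where $\ell(\mu,\rho)=\int_B\mu\,dxdy+m_0\int_{\partial B}\rho\,ds$ is the linearized mass. The first harmonics of \eqref{eq:lin2} determine $v$. What remains is the equation $\dot U=\cA U$ for $U=(\mu,\rho)$, with
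\[
\cA U=\bigl(\Delta\mu-m_0\Delta\psi-\ell(U),\ \Pi\partial_r\psi\bigr)
\]
and $\psi$ given by \eqref{eq:lin3}. We work in the spaces
\[
\cH_0=H^1(B)\times H^{5/2}_\perp,\qquad \cH_{1/2}=H^2_N\times H^4_\perp,\qquad \cH_1=H^3_N\times H^{11/2}_\perp,
\]
where $H^k_N=\{\mu\in H^k(B):\partial_r\mu|_{\partial B}=0\}$ and $H^s_\perp=\Pi H^s(\partial B)$. If $U\in\cH_1$, then $\psi\in H^4(B)$, so $\cA:\cH_1\to\cH_0$ is bounded. In spectral arguments all spaces are complexified.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(B)$. Let $G$ be the inverse of $\zeta-\Delta$ with the Dirichlet condition, a positive self-adjoint operator. On $H^1(B)$ consider the Hermitian form
\[
Q(u,h)=(\nabla u,\nabla h)-m_0(u,h)+m_0\zeta(Gu,h),\qquad Q[u]=Q(u,u).
\]

\begin{lem}\label{lem:form}
If $u\in H^1(B)$, $\langle u\rangle=0$ and $u\ne0$, then $Q[u]>0$.
\end{lem}

\begin{proof}
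Different angular harmonics are $Q$-orthogonal, so we may assume $u=\hat u(r)e^{in\varphi}$. If $|n|\ne1$, then $u$ is orthogonal to the constants and to the eigenspace of $\lambda_2$. Hence $\|\nabla u\|^2\ge\lambda_3\|u\|^2\ge m_0\|u\|^2$, and $Q[u]\ge m_0\zeta(Gu,u)>0$.

For $|n|=1$ we use the classical Jacobi field argument. First, $Q$ is positive definite on $H^1_0(B)$. Indeed, it is diagonal in the orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, and on an eigenfunction with eigenvalue $\sigma$ it equals
\[
\sigma-m_0+\frac{m_0\zeta}{\sigma+\zeta}=\frac{\sigma(\sigma+\zeta-m_0)}{\sigma+\zeta}>0 .
\]
Next put $u_*=(\phi_1(r)-r)e^{in\varphi}$. Equation \eqref{eq:phi1} says that $m_0Gu_*=\phi_1e^{in\varphi}$, and therefore $-\Delta u_*-m_0u_*+m_0\zeta Gu_*=0$. Integration by parts gives $Q(u_*,h)=\int_{\partial B}\partial_ru_*\,\overline h\,ds$. So $u_*$ is $Q$-orthogonal to $H^1_0(B)$, and $Q[u_*]=2\pi R^2(1-\phi_1'(R))>0$. Since $u=cu_*+h$ with $c\in\mathbb C$ and $h\in H^1_0(B)$, we get $Q[u]=|c|^2Q[u_*]+Q[h]>0$.
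\end{proof}

\begin{thm}\label{thm:linear}
The operator $\cA$ has no eigenvalue with $\re\lambda\ge0$.
\end{thm}

\begin{proof}
Let $\cA U=\lambda U$ with $U=(\mu,\rho)\in\cH_1$ and $\re\lambda\ge0$. The divergence theorem gives $\ell(\cA U)=-\pi R^2\ell(U)$. Hence $\ell(U)=0$, that is, $\langle\mu\rangle=-2m_0\langle\rho\rangle/R$. Set
\[
u=\mu-\langle\mu\rangle,\qquad k=2\pi Rk_{\rm e}-\frac{2m_0}{R},\qquad \eta=\psi-Gu-\frac{k}{\zeta}\langle\rho\rangle .
\]
Then \eqref{eq:lin3} becomes
\[
\Delta\eta=\zeta\eta\ \text{ in }B,\qquad \zeta\eta=-K\rho\ \text{ on }\partial B,\qquad K\rho:=k\langle\rho\rangle-\frac{\gamma}{R^2}(\rho''+\rho).
\]
The operator $K$ multiplies constants by $k-\gamma/R^2$, which is positive by (ii). It multiplies $e^{in\varphi}$, $|n|\ge2$, by $\gamma(n^2-1)/R^2$. Thus $K$ is positive definite on the range of $\Pi$.

The eigenvalue equations now read
\[
\lambda\mu=\Delta u+m_0u-m_0\zeta(Gu+\eta),\qquad \lambda\rho=\Pi\partial_r(Gu+\eta).
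\]
Take the inner product of the first one with $u$, and of the second one with $K\rho=-\zeta\eta|_{\partial B}$. By Green's formula $(\partial_rGu,\eta)_{L^2(\partial B)}=-(u,\eta)$, so
\begin{align*}
\lambda\|u\|^2&=-Q[u]-m_0\zeta(\eta,u),\\
\lambda(\rho,K\rho)_{L^2(\partial B)}&=\zeta(u,\eta)-\zeta\bigl(\|\nabla\eta\|^2+\zeta\|\eta\|^2\bigr).
\end{align*}
Add $m_0$ times the second line to the first and take real parts. The coupling terms cancel:
\[
(\re\lambda)\bigl(\|u\|^2+m_0(\rho,K\rho)_{L^2(\partial B)}\bigr)+Q[u]+m_0\zeta\bigl(\|\nabla\eta\|^2+\zeta\|\eta\|^2\bigr)=0 .
\]
Every term is nonnegative, so $\eta=0$, and $u=0$ by Lemma \ref{lem:form}. Then $K\rho=0$, whence $\rho=0$ and $\langle\mu\rangle=0$. Thus $U=0$.
\end{proof}

For a Hilbert space $H$ and $\theta\ge0$, let $L^2_\theta(H)$ be the space of functions $f$ with $e^{\theta t}f\in L^2(0,\infty;H)$, and write $L^\infty(H)=L^\infty(0,\infty;H)$. Put
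\[
W_\theta=\{U\in L^2_\theta(\cH_1):\ \dot U\in L^2_\theta(\cH_0)\}.
\]

\begin{cor}\label{cor:maxreg}
There is $\theta>0$ such that $U\mapsto(\dot U-\cA U,U(0))$ is an isomorphism of $W_\theta$ onto $L^2_\theta(\cH_0)\times\cH_{1/2}$. Elements of $W_\theta$ are continuous with values in $\cH_{1/2}$, and
\begin{equation}\label{eq:trace}
\sup_{t\ge0}e^{\theta t}\|U(t)\|_{\cH_{1/2}}\le C\|U\|_{W_\theta}.
\end{equation}
\end{cor}

\begin{proof}
Let $\beta=\gamma/(\zeta R^3)$. Let $L$ act on $\mu$ as $1-\Delta$ with the Neumann condition, and multiply the $n$-th Fourier coefficient $\hat\rho_n$ of $\rho$ by $1+\beta|n|^3$. Then $L\ge1$ is self-adjoint in $\cH_0$, with $D(L)=\cH_1$ and $D(L^{1/2})=\cH_{1/2}$. By Theorem \ref{thm:linear} and Proposition \ref{prop:abstract}, it suffices to show that $\cA+L:\cH_1\to\cH_0$ is compact.

The first component of $(\cA+L)U$ is $\mu-m_0\Delta\psi-\ell(U)\in H^2(B)$. For the second one, write $\psi=\psi^h+\psi^0$ with $\psi^h$ harmonic and $\psi^0|_{\partial B}=0$. By \eqref{eq:lin3} we have $\Delta\psi^0\in H^3(B)$, so $\partial_r\psi^0\in H^{7/2}(\partial B)$. The Fourier coefficients of $\partial_r\psi^h$ are $-\beta|n|(n^2-1)\hat\rho_n$, and their cubic part cancels that of $L$. Thus $\cA+L$ maps $\cH_1$ boundedly into $H^2(B)\times H^{7/2}_\perp$, which is compactly embedded in $\cH_0$.
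\end{proof}

\section{Nonlinear stability of radially symmetric steady states}\label{sec:nonlinear}

\begin{thm}\label{thm:main}
Let the steady state \eqref{eq:steady} satisfy conditions (i)--(iii). Then there are $\delta_0,\theta,C>0$ with the following property. Suppose that $\Omega(0)=\Omega_{\rho_0}$, that
\[
\delta:=\|\rho_0\|_{H^4(\partial B)}+\|m(\cdot,0)-m_0\|_{H^2(\Omega(0))}<\delta_0,
\]
that $\partial_\nu m(\cdot,0)=0$ on $\partial\Omega(0)$, and that $M(0)=M_0$. Then problem \eqref{eq:phi}--\eqref{eq:bc} has a solution for all $t>0$, with $\Omega(t)$ of the form \eqref{eq:domain}. For some $X_\infty\in\R^2$ and all $t\ge0$,
\begin{equation}\label{eq:decay}
\|\rho(t)\|_{H^4(\partial B)}+\|m(\cdot,t)-m_0\|_{H^2(\Omega(t))}+|X(t)-X_\infty|\le C\delta e^{-\theta t},\qquad |X(t)|\le C\delta .
\end{equation}
The solution is unique in the class described in Step 4 below.
\end{thm}

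\begin{rem}
Given $\ve>0$, take $\delta<\min(\delta_0,\ve/C)$ and divide $\rho$ and $X$ by $\ve$ to obtain the statement of \cite[Theorem 6.1]{BR}. There the data are symmetric about the $x$-axis. By uniqueness so is the solution, and $X(t)$ stays on that axis.
\end{rem}

\begin{proof}
We fix $\theta$ from Corollary \ref{cor:maxreg}.

\medskip\noindent\emph{Step 1. Reduction to the disk.}
Let $E\rho:B\to\R^2$ be the biharmonic vector field with
\[
E\rho=\rho\,e_r,\qquad \partial_rE\rho=(\rho\,e_r-\rho'e_\varphi)/R\qquad\text{on }\partial B .
\]
The operator $E$ is linear, and it is bounded from $H^s(\partial B)$ to $H^{s+1/2}(B)$ for $s\ge5/2$ \cite[Ch.~2]{LM}. Put $T_\rho={\rm id}+E\rho$. On $\partial B$ we have
\begin{equation}\label{eq:normal}
T_\rho=(R+\rho)e_r,\qquad \partial_rT_\rho=\frac{R+\rho}{R}\,N_\rho,\qquad N_\rho:=e_r-\frac{\rho'}{R+\rho}\,e_\varphi ,
\end{equation}
and $N_\rho$ is normal to $\partial\Omega_\rho$.

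Since $H^{9/2}(B)\subset C^3(\overline B)$, there is $\ve_0>0$ such that for $\|\rho\|_{H^4}\le\ve_0$ the map $T_\rho$ is a small $C^3$ perturbation of the identity. It is then a diffeomorphism of $\overline B$ onto $\overline{\Omega}_\rho$, and composition with it identifies $H^2(\Omega_\rho)$ and $H^2(B)$ with uniformly equivalent norms. By \eqref{eq:normal}, it turns the condition $\partial_\nu m=0$ into the Neumann condition on $\partial B$.

Define $\mu$ and $\psi$ on $B$ by
\[
m\circ(X+T_\rho)=m_0+\mu,\qquad \phi\circ(X+T_\rho)=\phi_0+\psi .
\]
The gradient becomes $\nabla_\rho=(DT_\rho)^{-\top}\nabla$, and we set $\dv_\rho=\nabla_\rho\cdot{}$ and $\Delta_\rho=\dv_\rho\nabla_\rho$. The new coordinates move with velocity $w=v+E\partial_t\rho$. By the chain rule, problem \eqref{eq:phi}, \eqref{eq:mmod}, \eqref{eq:bc} consists of the condition $\partial_r\mu=0$ on $\partial B$ and the equations $F_1=F_2=F_3=F_4=0$, where
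\begin{align*}
F_1&=\partial_t\mu-\Delta_\rho\mu+\dv_\rho\bigl((m_0+\mu)\nabla_\rho\psi\bigr)-w\cdot\nabla_\rho\mu+M-M_0 &&\text{in }B,\\
F_2&=\partial_t\rho+(v-\nabla_\rho\psi)\cdot N_\rho &&\text{on }\partial B,\\
F_3&=\Delta_\rho\psi+\mu-\zeta\psi+k_{\rm e}(|\Omega_\rho|-\pi R^2) &&\text{in }B,\\
F_4&=\zeta\psi+\gamma(\kappa_\rho-1/R) &&\text{on }\partial B .
\end{align*}
Here
\begin{gather*}
\kappa_\rho=\frac{(R+\rho)^2+2(\rho')^2-(R+\rho)\rho''}{((R+\rho)^2+(\rho')^2)^{3/2}},\qquad
|\Omega_\rho|-\pi R^2=\int_{-\pi}^{\pi}\Bigl(R\rho+\frac{\rho^2}{2}\Bigr)d\varphi,\\
M-M_0=m_0(|\Omega_\rho|-\pi R^2)+\int_B\mu\det DT_\rho\,dxdy .
\end{gather*}

\medskip\noindent\emph{Step 2. Solution of the transformed problem.}
For $Z=(U,\psi,v)$ with $U=(\mu,\rho)$, put $\cF(Z)=(F_1,F_2,F_3,F_4,U(0))$, and let
\begin{align*}
\cZ&=W_\theta\times L^2_\theta(H^4(B))\times L^2_\theta(\R^2),\\
\cY&=L^2_\theta(H^1(B))\times L^2_\theta(H^{5/2}(\partial B))\times L^2_\theta(H^2(B))\times L^2_\theta(H^{7/2}(\partial B))\times\cH_{1/2}.
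\end{align*}
The Neumann condition and the constraint $\Pi\rho=\rho$ are built into $W_\theta$.

\begin{lem}\label{lem:F}
The map $\cF$ is analytic from a neighborhood of $0$ in $\cZ$ to $\cY$. Moreover, $\cF(0)=0$ and $\cF'(0)$ is an isomorphism.
\end{lem}

\begin{proof}
We use two product estimates \cite[Ch.~13]{Tay}. On $B$ or $\partial B$, for $s>1$ and $0\le j\le s$,
\begin{align}
\|fg\|_{H^j}&\le C\|f\|_{H^s}\|g\|_{H^j},\label{eq:prod}\\
\|fg\|_{H^s}&\le C\bigl(\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^\infty}\bigr).\label{eq:tame}
\end{align}
Bounded multilinear maps and convergent power series in a Banach algebra are analytic. We check that $\cF$ is composed of such maps.

By \eqref{eq:trace}, $W_\theta$ embeds in $L^\infty(H^2(B))\times L^\infty(H^4(\partial B))$. Hence $(DT_\rho)^{-1}$ is given by a Neumann series in the algebra of matrices over $L^\infty(H^{7/2}(B))$. Likewise, $N_\rho$ is given by a power series in $L^\infty(H^3(\partial B))$. By \eqref{eq:prod}, for $j=1,2,3$ the operator $\nabla_\rho$ is bounded from $L^2_\theta(H^{j+1})$ to $L^2_\theta(H^j)$ and from $L^\infty(H^{j+1})$ to $L^\infty(H^j)$, and it depends analytically on $\rho$. This takes care of $\Delta_\rho\mu$ and $\Delta_\rho\psi$. The remaining products are covered by \eqref{eq:prod} as follows:
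\begin{align*}
\mu\,\nabla_\rho\psi&\in L^\infty(H^2(B))\cdot L^2_\theta(H^3(B))\subset L^2_\theta(H^2(B)),\\
w\cdot\nabla_\rho\mu&\in L^2_\theta(H^3(B))\cdot L^\infty(H^1(B))\subset L^2_\theta(H^1(B)),\\
(v-\nabla_\rho\psi)\cdot N_\rho&\in L^2_\theta(H^{5/2}(\partial B))\cdot L^\infty(H^3(\partial B))\subset L^2_\theta(H^{5/2}(\partial B)).
\end{align*}
The terms $|\Omega_\rho|-\pi R^2$ and $M-M_0$ are polynomials in $U$ without constant term, bounded from $W_\theta$ to $L^2_\theta(\R)$. Finally, by \eqref{eq:tame} the space $L^2_\theta(H^{7/2}(\partial B))\cap L^\infty(H^2(\partial B))$ is a Banach algebra without unit. It contains $\rho,\rho',\rho''$, and $\kappa_\rho-1/R$ is a power series in these three functions without constant term. Thus $\cF$ is analytic, and clearly $\cF(0)=0$.

At $\rho=0$ we have $\nabla_\rho=\nabla$ and $N_\rho=e_r$, and the linear part of $\kappa_\rho-1/R$ is $-(\rho''+\rho)/R^2$. So the equation $\cF'(0)Z=(f_1,f_2,f_3,f_4,U_0)$ is system \eqref{eq:lin1}--\eqref{eq:lin3} with source terms $f_j$ and initial value $U_0$. Its elliptic part says that $\psi=\psi_U+\chi$, where $\psi_U$ solves \eqref{eq:lin3} and $\chi\in L^2_\theta(H^4(B))$ is the solution of $\Delta\chi-\zeta\chi=f_3$ in $B$, $\zeta\chi=f_4$ on $\partial B$. The other equations are equivalent to
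\[
\dot U-\cA U=\bigl(f_1-m_0\Delta\chi,\ \Pi(f_2+\partial_r\chi)\bigr),\qquad U(0)=U_0,\qquad v\cdot e_r=(I-\Pi)(f_2+\partial_r\psi).
\]
The first right-hand side belongs to $L^2_\theta(\cH_0)$. By Corollary \ref{cor:maxreg} there is exactly one solution $U\in W_\theta$, and the last equation then determines $v\in L^2_\theta(\R^2)$. Hence the bounded operator $\cF'(0)$ is bijective.
\end{proof}

By the inverse function theorem, $\cF$ is injective on a ball $\mathcal B\subset\cZ$ centered at $0$, and for every small $U_0\in\cH_{1/2}$ there is $Z\in\mathcal B$ with
\begin{equation}\label{eq:solution}
\cF(Z)=(0,0,0,0,U_0),\qquad \|Z\|_{\cZ}\le C\|U_0\|_{\cH_{1/2}} .
\end{equation}

\medskip\noindent\emph{Step 3. Return to the original problem.}
We first center the initial domain. Identify $\R^2$ with $\mathbb C$, and for small $\xi\in\mathbb C$ write
\[
R+\rho_0(\varphi)-\xi e^{-i\varphi}=(R+a(\varphi))\,e^{ib(\varphi)}
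\]
with small real functions $a,b$. They depend analytically on $(\rho_0,\xi)$ as elements of the algebra $H^4(\partial B)$, and they vanish at $(0,0)$. We have $\Omega(0)=\xi+\Omega_\rho$, where $\rho(\varphi+b(\varphi))=a(\varphi)$. Differentiation in the new angle $\varphi+b$ is the operator $(1+b')^{-1}\partial_\varphi$, and $b'$ is small in $H^3$. Applying this operator four times gives $\|\rho\|_{H^4}\le C(\|\rho_0\|_{H^4}+|\xi|)$. Furthermore,
\[
\int_{-\pi}^\pi\rho\,e^{i\varphi}d\varphi=\int_{-\pi}^\pi a\,e^{i(\varphi+b)}(1+b')\,d\varphi
\]
is analytic in $(\rho_0,\xi)$, with linear part $\int_{-\pi}^\pi\rho_0e^{i\varphi}d\varphi-\pi\xi$. The implicit function theorem yields a unique small $\xi$ for which $\Pi\rho=\rho$, and $|\xi|\le C\delta$.

With this $\xi$ and $\rho$, set $U_0=(m(\cdot,0)\circ(\xi+T_\rho)-m_0,\ \rho)$. By Step 1, $U_0\in\cH_{1/2}$ and $\|U_0\|_{\cH_{1/2}}\le C\delta$. For small $\delta_0$ we can take $Z$ from \eqref{eq:solution}, and $\|\rho(t)\|_{H^4}\le\ve_0$ for all $t$ by \eqref{eq:trace}. Putting $X(t)=\xi+\int_0^tv\,d\tau$, we obtain a global solution of the modified problem.

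The mass identity is valid at this regularity. Indeed, $J=\det DT_\rho$ satisfies $\partial_tJ=J\dv_\rho w$, so $F_1=0$ gives
\[
\partial_t\bigl((m_0+\mu)J\bigr)=J\dv_\rho\bigl(\nabla_\rho\mu+(m_0+\mu)(w-\nabla_\rho\psi)\bigr)-J(M-M_0)
\]
in $L^2(B)$ for almost every $t$. On $\partial B$ the flux in this formula is orthogonal to $N_\rho$, because $\partial_r\mu=0$ and $F_2=0$. Integration over $B$ yields $\dot M=-|\Omega_\rho|(M-M_0)$. Hence $M\equiv M_0$, and we have solved \eqref{eq:phi}--\eqref{eq:bc}.

The bounds on $\rho$ and $m$ in \eqref{eq:decay} follow from \eqref{eq:solution} and \eqref{eq:trace}. They also keep $m$ and $p_{\rm eff}$ positive. The bounds on $X$ follow from $\int_t^\infty|v|\,d\tau\le(2\theta)^{-1/2}e^{-\theta t}\|v\|_{L^2_\theta}$.

\medskip\noindent\emph{Step 4. Uniqueness.}
Consider any solution of \eqref{eq:phi}--\eqref{eq:bc} on $[0,t_*]$ with the same data that has the form \eqref{eq:domain}, with $X(0)=\xi$ and $\|\rho(t)\|_{H^4}\le\ve_0$, and whose transform $\tilde Z=(\tilde U,\tilde\psi,\tilde v)$ is the restriction of an element of $\cZ$. It conserves mass, so it solves the modified problem.

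Let $[0,\tau]$ be the largest interval on which $\tilde Z=Z$, and suppose that $\tau<t_*$. For $\tau'>\tau$ close to $\tau$, continue $\tilde Z|_{[0,\tau']}$ by the solution \eqref{eq:solution} that starts from $\tilde U(\tau')$ at time $\tau'$. As $\tau'\downarrow\tau$, the upper limit of the $\cZ$-norm of this global solution is at most
\[
\|Z\|_{\cZ}+Ce^{\theta\tau}\|U(\tau)\|_{\cH_{1/2}}\le C'\delta ,
\]
with $C'$ independent of $\tau$. For small $\delta_0$ it therefore lies in $\mathcal B$ and coincides with $Z$. This contradicts the choice of $\tau$.
\end{proof}

\appendix
\section{Appendix}

\begin{prop}\label{prop:abstract}
Let $L\ge1$ be a self-adjoint operator in a Hilbert space $\cH_0$, and let $\cH_s=D(L^s)$ with norm $\|L^s\cdot\|_{\cH_0}$. Let $\cA=-L+\cC$, where $\cC:\cH_1\to\cH_0$ is compact. If $\cA$ has no eigenvalue with $\re\lambda\ge0$, then the conclusions of Corollary \ref{cor:maxreg} hold for all small $\theta\ge0$.
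\end{prop}

\begin{proof}
Continuity and \eqref{eq:trace} are the usual trace theorem \cite[Ch.~1, Theorem 3.1]{LM} applied to $e^{\theta t}U$. The substitution $U\mapsto e^{\theta t}U$ replaces $\cA$ by $\cA+\theta$, and isomorphisms form an open set. It is therefore enough to treat $\theta=0$.

For $\re\lambda\ge0$ write
\[
\lambda-\cA=(\lambda+L)\bigl(I-(\lambda+L)^{-1}\cC\bigr).
\]
The last factor is injective on $\cH_1$, hence invertible by the Fredholm alternative. By the spectral theorem, $(\lambda+L)^{-1}:\cH_0\to\cH_1$ has norm at most one and tends to zero strongly as $|\lambda|\to\infty$. Since $\cC$ is compact, $(\lambda+L)^{-1}\cC\to0$ in the operator norm on $\cH_1$. By continuity in $\lambda$, the resolvent $(\lambda-\cA)^{-1}:\cH_0\to\cH_1$ is uniformly bounded for $\re\lambda\ge0$. It is also holomorphic for $\re\lambda>0$.

Let $f\in L^2(0,\infty;\cH_0)$, extended by zero, have Laplace transform $\hat f$. By the Paley--Wiener theorem, $(\lambda-\cA)^{-1}\hat f(\lambda)$ is the Laplace transform of a function $U\in L^2(\R;\cH_1)$ that vanishes for $t<0$. It satisfies $\dot U=\cA U+f$ on $\R$, so $U\in W_0$ and $U(0)=0$. A nonzero initial value $U_0\in\cH_{1/2}$ is reduced to this case by subtracting $e^{-tL}U_0$, which belongs to $W_0$ by the spectral theorem.

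Finally, if $U\in W_0$ solves the homogeneous problem with $U(0)=0$, then $(\lambda-\cA)\hat U(\lambda)=0$ for $\re\lambda>0$, so $U=0$. The bounded map $U\mapsto(\dot U-\cA U,U(0))$ is thus bijective.
\end{proof}

\end{document}
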